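\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\LCT}{\textsc{LCT}}
\newcommand{\LS}{\textsc{Load-Supplier}}
\newcommand{\twosided}{($\{L_u\}$,$\{U_u\}$,$k$,$p$)}
\newcommand{\topic}[1]{\vspace{0.2cm}\noindent{\bf #1}}

\title{Capacitated Center Problems with Arbitrary Two-Sided Bounds,\\ Opening Costs and Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the capacitated $k$-center problem with two-sided bounds, every center has its own lower and upper bound on the number of clients it serves, and the largest client-to-center distance is to be minimized. The known approximation algorithms that respect both bounds require all lower bounds to be equal. We give a deterministic polynomial time $O(\log n)$-approximation for arbitrary bounds. The algorithm also handles an arbitrary set of allowed cluster sizes for each center, size-dependent opening costs under a budget, and outliers, and it violates none of these constraints. As a by-product, the approximation ratio for graph label selection improves from $\tilde O(\log^{1.5}n)$ to $O(\log n)$.

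Our main tool is an approximate version of Hall's theorem. In any metric space, checking the cluster sizes on one laminar family of facility sets is enough to guarantee an assignment whose radius is larger by a factor $O(\log n)$. We show that this factor is tight for laminar families.
\end{abstract}

\section{Introduction}

The $k$-center problem asks for $k$ centers in a metric space and an assignment of the points to them with the smallest possible maximum distance. In its supplier version, the points to be served (clients) and the possible centers (facilities) are given separately. In this paper, each facility also restricts its \emph{load}, i.e., the number of clients assigned to it. Such restrictions arise in several ways, and they often differ from one facility to another.
\begin{enumerate}
\item A site has a limited capacity, and it also has a break-even load that depends on its running costs.
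\item When clusters are published in place of individual records, each of them must be large enough to hide its members \cite{APF}.
\item Capacity may be sold in modules. Then the cost of a site depends on its load, and the total cost is limited by a budget.
\end{enumerate}

Without load constraints, the best possible ratios are $2$ for $k$-center \cite{Gon,HS85} and $3$ for $k$-supplier \cite{HS86}, unless $P=NP$. Uniform upper bounds were treated in \cite{BKP,KS}. For non-uniform upper bounds, Cygan, Hajiaghayi and Khuller \cite{CHK} obtained a constant ratio and proved that a ratio below $3$ is NP-hard. An et al.\ \cite{An15} reached the ratio $9$, and Cygan and Kociumaka \cite{CK} reached $25$ with outliers. For non-uniform lower bounds alone, Ahmadian and Swamy \cite{AS} gave the ratios $3$ without outliers and $5$ with outliers.

Ding, Hu, Huang and Li \cite{DHHL} formulated the \twosided-\textsc{Supplier} problem, in which facility $u$ has a capacity interval $[L_u,U_u]$, exactly $k$ facilities are opened, and at least $p$ clients are served. They obtained constant ratios when all $L_u$ are equal, and left non-uniform lower bounds open even for a uniform upper bound. R\"osner and Schmidt \cite{RS18} also assume a uniform lower bound. Gupta, Grover and Dabas \cite{GGD} assume that one of the two bounds is uniform, and they exceed the upper bounds. As far as we know, no nontrivial approximation was known for the general problem.

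\topic{Our main results.}
We give a deterministic polynomial time $O(\log n)$-approximation for a problem that we call \LS\ (Definition~\ref{def:problem} and Theorem~\ref{thm:main}). In it, each facility has an arbitrary set of allowed loads and an arbitrary cost for each of them. Here $n$ is the number of clients and facilities. Only the radius is approximated: the loads, the number of centers, the number of outliers and the budget are all respected. Our results are as follows; see also Table~\ref{tab:result}.
\begin{enumerate}
\item \emph{Two-sided bounds} (Section~\ref{sec:alg}). The \twosided-\textsc{Supplier} and \textsc{Center} problems admit an $O(\log n)$-approximation. This holds for hard and soft capacities, with or without the constraint $k$.
\item \emph{Opening costs} (Section~\ref{sec:alg}). The same ratio holds for the budgeted (knapsack) center problem with non-uniform hard capacities. Earlier algorithms for this problem require uniform capacities \cite{KS,ABS}.\footnote{It is remarked in \cite[Appendix A.2]{ABS} that a reduction from Knapsack excludes every ratio for non-uniform capacities. Such a reduction needs client multiplicities written in binary. When the clients are listed explicitly, as they are here, the capacities may be assumed to be at most $n$, and Knapsack with such sizes is solvable in polynomial time.}
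\item \emph{Graph label selection} (Section~\ref{sec:gls}). We obtain an $O(\log n)$-approximation, improving the ratio $\tilde O(\log^{1.5}n)$ of John, Meierhans and Probst Gutenberg \cite{JMP}.
\item \emph{A laminar Hall theorem} (Sections~\ref{sec:laminar} and~\ref{sec:lower}). Hall's condition has one inequality for every set of facilities. We show that one laminar family of sets suffices if the radius may grow by a factor $O(\log n)$, and that a factor $\Omega(\log n)$ is necessary.
\end{enumerate}
We do not obtain a constant ratio. The lower bound in item 4 concerns laminar families and is not a hardness result, so a constant ratio remains possible. We have not tried to optimize the large constant hidden in $O(\log n)$.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|}
\hline
Problem Setting & Previous Ratio & This Paper\\
\hline\hline
($\{L_u\}$,$U$,$k$,$p$) & -- & $O(\log n)$\\\hline
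\twosided & -- ($25$ for uniform $L$ \cite{DHHL}) & $O(\log n)$\\\hline
Capacities $\{U_u\}$ and a budget & -- ($9$ for uniform $U$, center version \cite{ABS}) & $O(\log n)$\\\hline
Arbitrary loads and costs & -- & $O(\log n)$\\\hline
Graph label selection & $\tilde O(\log^{1.5}n)$ \cite{JMP} & $O(\log n)$\\\hline
\end{tabular}
\caption{Ratios without violating any constraint. A dash means that we know of no earlier result.}
\label{tab:result}
\end{table}

\topic{Our main techniques.}
The algorithms for $k$ centers in \cite{An15,CK,DHHL} move fractional openings towards facilities of larger capacity. With arbitrary intervals, no facility need dominate another, so we take a different route. Dynamic programming can find loads that meet all the numerical constraints and satisfy Hall's inequalities on a given laminar family. The task is then to find a good family.

Viewing each client as a hyperedge on the facilities near it, one would like a tree that approximates all cuts of a hypergraph. For graphs, such trees were introduced by R\"acke \cite{Rac}, and R\"acke and Shah \cite{RSh} construct them in polynomial time with quality $O(\log^{1.5}n\log\log n)$. For hypergraphs, no polylogarithmic quality is possible \cite{RSS}. Moreover, approximate cut conditions do not by themselves keep a region with few clients from being left without open facilities.

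We deal with both difficulties by a data structure called a \emph{linked cell tree} (\LCT), whose leaves have diameter $O(\log n)$. It carries a potential function. If the loads found by the dynamic program cannot be realized, Hall's theorem provides a violated set. From this set we either \emph{split} the whole tree along a cut or \emph{regroup} a region into new leaves, and in both cases the potential drops. The potential also involves weights on the facilities. When these are locally optimal, they have polynomial range, and the gain of a split is at least a constant times the error that the tree allows on the cut.

\subsection{Other Related Work}

Dynamic programming on a cut-approximating tree was used for source location by Andreev et al.\ \cite{AGG} and for label selection in \cite{JMP}. For the sum of distances, the corresponding tool is the random tree embedding of \cite{FRT}, whose guarantee in expectation does not control a maximum distance. Chakrabarty, Krishnaswamy and Kumar \cite{CKK} study a center problem in which the capacities themselves have to be placed.

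We borrow several ideas. Charging an edge according to the size of the smallest cluster that contains it is the idea of Dasgupta's objective \cite{Das} and, with logarithms, of the structural entropy of Li and Pan \cite{LP}. Regrouping uses region growing \cite{Awe,LR}. Repairing a relaxation only when its solution fails follows the round-or-cut method \cite{CFLP}.

\subsection{Preliminaries}

\begin{definition}[\LS]\label{def:problem}
The input consists of
\begin{enumerate}
\item a set $\calC$ of clients and a set $\calF$ of facilities, with $n=|\calC|+|\calF|$, and a symmetric distance $\dist\ge0$ on $\calC\cup\calF$ that obeys the triangle inequality;
\item for each $u\in\calF$, a set $A_u\subseteq\{0,\dots,|\calC|\}$ of allowed loads and a cost function $c_u:A_u\to\mathbb{Q}_{\ge0}$;
\item integers $0\le k,p\le n$ and a rational budget $B$.
\end{enumerate}
A solution consists of $C\subseteq\calC$ with $|C|\ge p$, $F\subseteq\calF$ with $|F|=k$, and $\phi:C\to F$, such that $|\phi^{-1}(u)|\in A_u$ for all $u\in F$ and $\sum_{u\in F}c_u(|\phi^{-1}(u)|)\le B$. We minimize its radius $\max_{v\in C}\dist(v,\phi(v))$.
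\end{definition}

Intervals $A_u$ and zero costs give \twosided-\textsc{Supplier}. The center version has one client and one facility at every point. Soft capacities are obtained by making $n$ copies of each facility, and the constraint $k$ is removed by trying all its values.

As usual \cite{HS86}, we guess the optimal radius and pass to an unweighted graph. Outliers are represented by dummy facilities.

\begin{definition}[Induced instance]\label{def:induced}
For $r\ge0$, let $G$ be the bipartite graph that joins $u\in\calF$ to $v\in\calC$ whenever $\dist(u,v)\le r$. For each client, add a \emph{dummy} facility adjacent to this client only. Every facility has a list of \emph{options} of the form (load, openings, outliers, cost):
\begin{enumerate}
\item an original facility $u$ has the options $(0,0,0,0)$ and $(a,1,0,c_u(a))$ for $a\in A_u$;
\item a dummy facility has the options $(0,0,0,0)$ and $(1,0,1,0)$.
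\end{enumerate}
A vector of loads is \emph{admissible} if it comes from a choice of one option per facility with, in total, exactly $k$ openings, at most $|\calC|-p$ outliers and cost at most $B$.
\end{definition}

From now on, $\calF$ includes the dummy facilities and $n\ge2$ denotes the number of vertices of $G$. This at most doubles $n$. We write $\dist_G$ for the distance in $G$ and $N(v)\neq\emptyset$ for the set of neighbors of a client $v$. For a vector $x$ and a set $X$ of indices, $x(X)=\sum_{u\in X}x_u$. For $X\subseteq\calF$, let
\[
I(X)=\{v\in\calC:N(v)\subseteq X\},\qquad
\Gamma(X)=\{v\in\calC:N(v)\text{ meets both }X\text{ and }\calF\setminus X\}.
\]
A family of sets is \emph{laminar} if any two of its members are disjoint or nested.

\begin{definition}
A \emph{load vector} is a vector $\ell\in\mathbb{Z}_{\ge0}^{\calF}$. It is \emph{$\rho$-realizable} if there is a map $\phi:\calC\to\calF$ with $|\phi^{-1}(u)|=\ell_u$ for all $u$ and $\dist_G(v,\phi(v))\le\rho$ for all $v$. It \emph{passes} a set $X\subseteq\calF$ if
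\[
|I(X)|\le\ell(X)\le|I(X)|+|\Gamma(X)|,
\]
and it passes a family if it passes every member.
\end{definition}

A $1$-realizable vector passes every set $X$, because all clients of $I(X)$ are assigned to $X$, and only clients of $I(X)\cup\Gamma(X)$ can be. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lm:reduce}
Suppose that a polynomial time algorithm, given an induced instance, either finds an admissible $\rho$-realizable load vector (with its options) or correctly reports that no admissible vector is $1$-realizable. Then \LS\ has a polynomial time $\rho$-approximation.
\end{lemma}

\section{A Laminar Version of Hall's Theorem}\label{sec:laminar}

Let $D=\lceil700\ln n\rceil$. In this section we prove the following theorem, in a form that can be used algorithmically.

\begin{theorem}\label{thm:laminar}
Let $G=(\calC\cup\calF,E)$ be a bipartite graph on $n\ge2$ vertices in which every client has a neighbor. There is a laminar family of subsets of $\calF$ such that every load vector passing it is $270D$-realizable.
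\end{theorem}

We treat the connected components separately. Thus, until the proof of Theorem~\ref{thm:laminar} at the end of the section, $G$ is connected and has at most $n$ vertices.

\subsection{Linked cell tree (\LCT)}

\begin{definition}[Linked cell tree]\label{def:lct}
An \LCT\ is a triple $(T,H,w)$ with the following properties.
\begin{enumerate}
\item $T$ is a laminar family of nonempty subsets of $\calF$, called \emph{nodes}, and $\calF\in T$. The minimal nodes are called \emph{cells}. They partition $\calF$, and $\dist_G(u,u')\le4D$ whenever $u$ and $u'$ lie in the same cell.
\item Let $\kappa_v$ be the number of cells that meet $N(v)$. Each client $v$ owns $\kappa_v-1$ \emph{links}. These are pairs of facilities of $N(v)$ that form a spanning tree on those $\kappa_v$ cells. $H$ is the multiset of all links.
\item Each facility $u$ has a \emph{weight} $w_u$, which is a positive integer. We put $\bar w_u=1/w_u$.
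\end{enumerate}
A client $v$ is \emph{settled} if $\kappa_v=1$. The \LCT\ is \emph{nontrivial} if $\calF$ is not a cell.
\end{definition}

Every node is a union of cells, and a node that is not a cell is partitioned by its children. Also, $|H|\le\kappa(\calC)\le n^2$. For a link $e$, let $Y_e$ be the smallest node containing both its ends. Let $f_Y$ be the number of links with $Y_e=Y$, so that $f_Y=0$ if $Y$ is a cell. Let $\delta(X)$ be the number of links with exactly one end in $X$. If $X$ is a node, every client of $\Gamma(X)$ owns such a link. Hence
\begin{equation}\label{eq:gamma}
|\Gamma(X)|\le\delta(X)\qquad\text{for all }X\in T.
\end{equation}
Since $G$ is connected, applying \eqref{eq:gamma} to a child of $\calF$ shows that $f_{\calF}\ge1$ in a nontrivial \LCT.

The \emph{length} of a link $e=\{u,u'\}$ and the \emph{potential} of the \LCT\ are
\[
\len(e)=\ln\frac{w(Y_e)^3\,\bar w(Y_e)}{w_u\,w_{u'}},\qquad
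\Phi=\sum_{e\in H}\bigl(D+\len(e)\bigr).
\]
Lengths are nonnegative, since $w(Y_e)\ge w_u,w_{u'}$ and $w(Y_e)\bar w(Y_e)\ge1$. They do not change when all weights are multiplied by the same number.

The \emph{initial} \LCT\ has $\calF$ and the singletons as its nodes, any valid links, and unit weights. All its lengths are at most $4\ln n\le D$.

\subsection{Stable Weights}

A \emph{doubling} multiplies by $2$ the weights of all facilities in a set $X$, where $X$ is a node or a singleton. We call an \LCT\ \emph{stable} if no doubling decreases $\Phi$ by $\ln(1+\frac1{4n})$ or more. For a node or singleton $X$, define
\[
\alpha(X)=\sum_{Y\in T:\,Y\supsetneq X}\frac{f_Y}{w(Y)},\qquad
\bar\alpha(X)=\sum_{Y\in T:\,Y\supsetneq X}\frac{f_Y}{\bar w(Y)}.
\]

\begin{lemma}\label{lm:stable}
A stable nontrivial \LCT\ has the following properties.
\begin{enumerate}
\item $\delta(X)\le6\,\alpha(X)\,w(X)$ for every node $X$.
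\item $\ln\bigl(w(Y)^3\bar w(Y)/(w_uw_{u'})\bigr)\le D$ for every set $Y\subseteq\calF$ and all $u,u'\in Y$. Thus, in any \LCT\ with the same weights, each link contributes at most $2D$ to the potential.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider doubling a node or singleton $X$. If $Y_e$ is contained in $X$ or disjoint from $X$, then $\len(e)$ does not change. Otherwise $Y=Y_e\supsetneq X$, and $e$ has at most one end in $X$. The logarithm of the numerator in $\len(e)$ then changes by
\[
3\ln\Bigl(1+\frac{w(X)}{w(Y)}\Bigr)+\ln\Bigl(1-\frac{\bar w(X)}{2\bar w(Y)}\Bigr)\le\frac{3w(X)}{w(Y)}-\frac{\bar w(X)}{2\bar w(Y)}.
\]
The denominator doubles for exactly $\delta(X)$ of these links. By stability,
\begin{equation}\label{eq:stable}
\delta(X)\ln2+\tfrac12\bar\alpha(X)\bar w(X)\le3\alpha(X)w(X)+\tfrac1{4n}.
\end{equation}
If $\delta(X)\ge1$, then $\delta(X)\ln2-\frac1{4n}\ge\delta(X)/2$. This proves the first property.

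For the second property, scale the weights so that a lightest facility $u_0$ has weight $1$. Inequality \eqref{eq:stable} is not affected. Consider the chain consisting of $\{u_0\}$ and all nodes containing $u_0$. Every member $X$ has $1\le\bar w(X)\le n$. Since $f_\calF\ge1$ and $|H|\le n^2$, every member $X\ne\calF$ also has
\begin{equation}\label{eq:range}
1/n\le\bar\alpha(X)\le n^2.
\end{equation}
For such $X$ we get $\frac1{4n}\le\frac14\bar\alpha(X)\bar w(X)$, so \eqref{eq:stable} gives $\bar\alpha(X)\bar w(X)\le12\alpha(X)w(X)$. With $q(X)=w(X)/\bar w(X)$, this reads
\begin{equation}\label{eq:q}
\bar\alpha(X)\le12\sum_{Y\in T:\,Y\supsetneq X}\frac{f_Y}{\bar w(Y)}\cdot\frac{q(X)}{q(Y)}.
\end{equation}

Note that $q(\calF)\ge1=q(\{u_0\})$, and let $s=\lfloor\log_{24}q(\calF)\rfloor$. For $1\le j\le s$, let $X_j$ be the largest member of the chain with $q(X_j)\le24^{-j}q(\calF)$, and let $a_j=\bar\alpha(X_j)$. Then $\calF\supsetneq X_1\supseteq\dots\supseteq X_s$. For $1\le j<s$, apply \eqref{eq:q} to $X=X_{j+1}$. The ratio $q(X)/q(Y)$ is at most $1$ in every term, and it is at most $1/24$ if $Y\supsetneq X_j$. Therefore
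\[
a_{j+1}\le12(a_{j+1}-a_j)+\tfrac12a_j,\qquad\text{that is,}\qquad a_{j+1}\ge\tfrac{23}{22}\,a_j.
\]
By \eqref{eq:range} and $\ln\frac{23}{22}\ge\frac1{23}$, we obtain $s\le1+69\ln n$. Hence $w(\calF)\le n\,q(\calF)\le n\cdot24^{s+1}\le n^{231}$. Since $\bar w(\calF)\le n$ and $w_u,w_{u'}\ge1$, the logarithm in the second property is at most $694\ln n\le D$.
\end{proof}

We next bound the error that the tree allows on an arbitrary cut. For $S\subseteq\calF$ and a node $Y$, let $\mu(Y)=\min\{w(Y\cap S),w(Y\setminus S)\}$. Define the \emph{gain} of $S$ by
\[
g(S)=\sum_{Y\in T}f_Y\frac{\mu(Y)}{w(Y)}=\sum_{e\in H}\frac{\mu(Y_e)}{w(Y_e)}.
\]
The \emph{rounding} of $S$ is the union of all cells $X$ with $w(X\cap S)>w(X)/2$.

\begin{lemma}\label{lm:cut}
Consider a stable nontrivial \LCT, and let $b\in\mathbb{R}^\calF$ satisfy $|b(X)|\le\delta(X)$ for every node $X$. If $Z$ is the rounding of a set $S$, then $|b(Z)|\le48\,g(S)$.
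\end{lemma}

\begin{proof}
We have $\alpha(\calF)=0$, and $\alpha(X)=\alpha(Y)+f_Y/w(Y)$ for every child $X$ of a node $Y$. For $t>0$, let $P(t)$ consist of the minimal nodes among those with $\alpha\le t$. Then $P(t)$ is a partition of $\calF$, and it becomes finer as $t$ grows. It is $\{\calF\}$ for small $t$, because $f_\calF\ge1$, and it consists of the cells for large $t$.

Let $M(t)$ be the sum of $\mu(Y)$ over all $Y\in P(t)$ that are not cells. For disjoint nodes inside $Y$, the values of $\mu$ sum to at most $\mu(Y)$, so $M$ is non-increasing. A node $Y$ that is not a cell belongs to $P(t)$ exactly when $\alpha(Y)\le t<\alpha(Y)+f_Y/w(Y)$. Thus
\[
\int_0^\infty M(t)\,dt=g(S).
\]

Put $\sigma(X)=1$ if $w(X\cap S)>w(X)/2$, and $\sigma(X)=0$ otherwise. Let $\beta(t)=\sum_{X\in P(t)}\sigma(X)b(X)$. For small $t$ we have $\beta(t)=0$, since $\delta(\calF)=0$. For large $t$ we have $\beta(t)=b(Z)$. Moreover,
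\[
\beta(2t)-\beta(t)=\sum_{Y\in P(t)}\ \sum_{X\in P(2t),\,X\subseteq Y}\bigl(\sigma(X)-\sigma(Y)\bigr)\,b(X).
\]
Cells $Y$ contribute nothing. For any other $Y$, a node $X$ with $\sigma(X)\neq\sigma(Y)$ has at least half of its weight in the lighter side of $Y$, namely in $Y\setminus S$ if $\sigma(Y)=1$ and in $Y\cap S$ if $\sigma(Y)=0$. So these nodes $X$ have total weight at most $2\mu(Y)$. By Lemma~\ref{lm:stable}, each of them satisfies $|b(X)|\le6\alpha(X)w(X)\le12t\,w(X)$. It follows that
\[
|\beta(2t)-\beta(t)|\le24\,t\,M(t)\le48\int_{t/2}^tM(t')\,dt'.
\]
Summing over $t=2^i$ for $i\in\mathbb{Z}$ proves the lemma.
\end{proof}

\subsection{Two Procedures}

The following procedures change the nodes and links and keep the weights. In their analysis, $\kappa$, $Y_e$, $g$ and the word ``settled'' refer to the \LCT\ before the change.

\topic{Procedure Split.}
The input is a set $S\subseteq\calF$. The new nodes are $\calF$ and all nonempty sets $X\cap S$ and $X\setminus S$ with $X\in T$. They form a laminar family whose cells are the nonempty pieces of the old cells. A client outside $\Gamma(S)$ has all its neighbors on one side of $S$, so its links remain valid and we keep them. Each client of $\Gamma(S)$ discards its links and chooses any valid new ones.

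\begin{lemma}\label{lm:split}
On a stable nontrivial \LCT, Split decreases $\Phi$ by at least $3g(S)-4D\,\kappa(\Gamma(S))$.
\end{lemma}

\begin{proof}
Let $e$ be a kept link, say with both ends in $S$, and let $Y=Y_e$. The new node $Y\cap S$ contains both ends. So $\len(e)$ decreases by at least
\[
3\ln\frac{w(Y)}{w(Y\cap S)}\ge\frac{3w(Y\setminus S)}{w(Y)}\ge\frac{3\mu(Y)}{w(Y)}.
\]
The case of two ends outside $S$ is symmetric. Discarding a link $e$ saves at least $D\ge3\mu(Y_e)/w(Y_e)$. Together, the old links save at least $3g(S)$. A client $v\in\Gamma(S)$ gets fewer than $2\kappa_v$ new links, and each contributes at most $2D$ by Lemma~\ref{lm:stable}.
\end{proof}

The second procedure uses the usual region growing bound.

\begin{observation}\label{ob:grow}
Let $x_0,\dots,x_{D+1}$ and $y_0,\dots,y_D$ be integers in $[0,n^2]$ with $x_{i+1}\ge x_i+y_i$ for all $i\le D$. Then $y_i\le x_i/48$ for some $i\le D$.
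\end{observation}

Indeed, otherwise $x_1\ge1$ and $x_{D+1}\ge(49/48)^D\ge e^{D/49}>n^2$.

\topic{Procedure Regroup.}
The input is a set $R\subseteq\calF$. We partition $R$ into parts, one at a time. Let $R'\ne\emptyset$ be the set of facilities of $R$ that are not yet in a part. For $Q\subseteq R'$, say that a client $v$ \emph{ends in} $Q$ if $\emptyset\ne N(v)\cap R'\subseteq Q$, and that it \emph{crosses} $Q$ if $N(v)$ meets both $Q$ and $R'\setminus Q$. Let $Q_0$ be any singleton in $R'$. Obtain $Q_{i+1}$ from $Q_i$ by adding all facilities of $R'$ that have a common neighbor with a facility of $Q_i$. A client that ends in $Q_i$ or crosses $Q_i$ ends in $Q_{i+1}$. By Observation~\ref{ob:grow}, for some $i\le D$ the number of clients crossing $Q_i$ is at most $1/48$ times the number ending in $Q_i$. This $Q_i$ is the next part. Its diameter under $\dist_G$ is at most $4D$.

The new nodes are $\calF$, the parts of $R$, and all nonempty sets $X\setminus R$ with $X\in T$. They form a laminar family whose cells are the parts of $R$ and the nonempty remainders of the old cells. Clients with no neighbor in $R$ keep their links. All other clients discard their links and choose any valid new ones.

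\begin{lemma}\label{lm:regroup}
Consider a stable nontrivial \LCT, and let $K=\kappa(I(R))$. Suppose that $\kappa(\Gamma(R))\le K/48$ and that fewer than $K/2$ clients of $I(R)$ are settled. Then Regroup decreases $\Phi$ by at least $1$.
\end{lemma}

\begin{proof}
For $v\in I(R)\cup\Gamma(R)$, let $\pi_v\ge1$ be the number of parts of $R$ that meet $N(v)$. The client $v$ crosses the first $\pi_v-1$ of these parts and ends in the last one. Hence
\[
\sum_{v\in I(R)\cup\Gamma(R)}(\pi_v-1)\le\frac{|I(R)|+|\Gamma(R)|}{48}\le\frac{2K}{48}.
\]
A client of $I(R)$ gets $\pi_v-1$ new links, and a client of $\Gamma(R)$ gets at most $\pi_v-1+\kappa_v$. So there are at most $K/16$ new links. By Lemma~\ref{lm:stable}, they contribute at most $DK/8$.

The values $\kappa_v$ of the unsettled clients of $I(R)$ sum to more than $K/2$. Each of these clients discards $\kappa_v-1\ge\kappa_v/2$ links, which saves more than $DK/4$ in total. A kept link $e$ does not become longer, because the new node $Y_e\setminus R$ contains its ends. The hypothesis forces $K\ge1$, so $\Phi$ decreases by at least $D/8\ge1$.
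\end{proof}

\subsection{Improving the Tree}

\begin{lemma}\label{lm:improve}
Suppose that we are given a stable \LCT\ $(T,H,w)$ and a load vector $\ell$ that passes $T$ but is not $270D$-realizable. Then we can find in polynomial time an \LCT\ with the same weights whose potential is smaller by at least $1/16$.
\end{lemma}

\begin{proof}
Since $\ell$ passes $\calF$, we have $\ell(\calF)=|\calC|$. Make $\ell_u$ copies of each facility $u$, and join them to all clients within distance $270D$ of $u$. This graph has no perfect matching. By Hall's theorem, a maximum matching computation yields a nonempty set $W\subseteq\calF$ with
\begin{equation}\label{eq:hall}
|\{v\in\calC:\dist_G(v,W)\le270D\}|\le\ell(W)-1.
\end{equation}
As $\ell(W)\le|\calC|$, some client is at distance more than $270D$ from $W$. So the \LCT\ is nontrivial.

Call the integer $\dist_G(u,W)/2$ the \emph{level} of a facility $u$. Two neighbors of a client differ in level by at most $1$, and two facilities of a cell differ by at most $2D$. Let $R_i$ be the set of facilities with level in $[4D-i,\,132D+i]$. Then $I(R_i)\cup\Gamma(R_i)\subseteq I(R_{i+1})$. Apply Observation~\ref{ob:grow} with $x_i=\kappa(I(R_i))$ and $y_i=\kappa(\Gamma(R_i))$. We obtain a set $R=R_i$, with all levels in $[3D,133D]$, such that
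\[
\kappa(\Gamma(R))\le K/48,\qquad\text{where }K=\kappa(I(R)).
\]
If fewer than $K/2$ clients of $I(R)$ are settled, we apply Regroup to $R$ and are done by Lemma~\ref{lm:regroup}. Assume from now on that at least $K/2$ of them are settled.

Let $S_j$ be the set of facilities of level at most $j$. The $128D$ sets $\Gamma(S_j)$ with $4D\le j<132D$ are disjoint subsets of $I(R)$. So one of these sets $S=S_j$ satisfies
\begin{equation}\label{eq:thin}
\kappa(\Gamma(S))\le\frac{K}{128D}.
\end{equation}
Let $Z$ be the rounding of $S$. A cell that meets $W$ has all levels at most $2D$. It is therefore contained in $S$ and disjoint from $R$. In particular, $W\subseteq Z$. Every cell of $Z$ meets $S$, so all levels in $Z$ are at most $134D$.

Choose a neighbor $h(v)\in N(v)$ for each client $v$, let $\ell^0_u=|h^{-1}(u)|$, and let $b=\ell-\ell^0$. Both $\ell$ and $\ell^0$ pass $T$. By \eqref{eq:gamma}, $|b(X)|\le|\Gamma(X)|\le\delta(X)$ for every node $X$.

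We claim that $b(Z)\ge K/2+1$. A settled client $v\in I(R)$ belongs to $I(X_v)$ for a unique cell $X_v$. This cell meets $R$, so it is disjoint from $W$. Let $s_1$ be the number of these clients with $X_v\subseteq Z$, and let $s_2$ be the number with $X_v\cap Z=\emptyset$. Then $s_1+s_2\ge K/2$. Since $\ell$ is nonnegative and $\ell(X)\ge|I(X)|$ for every cell $X$,
\[
\ell(Z)\ge\ell(W)+s_1.
\]
The $\ell^0(Z)$ clients with $h(v)\in Z$ are distinct from the $s_2$ clients of the second kind. All of them have a neighbor of level at most $134D$, so they lie within distance $268D+1\le270D$ of $W$. By \eqref{eq:hall},
\[
\ell^0(Z)+s_2\le\ell(W)-1.
\]
The two inequalities give $b(Z)\ge s_1+s_2+1\ge K/2+1$, as claimed.

Lemma~\ref{lm:cut} now yields $3g(S)\ge b(Z)/16\ge K/32+1/16$, while \eqref{eq:thin} yields $4D\kappa(\Gamma(S))\le K/32$. By Lemma~\ref{lm:split}, applying Split to $S$ decreases $\Phi$ by at least $1/16$.
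\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laminar}]
In each component, start from the initial \LCT. If the current \LCT\ is not stable, apply a doubling that witnesses this. If it is stable and some vector passing it is not $270D$-realizable, apply Lemma~\ref{lm:improve}. Every step decreases $\Phi\ge0$ by at least $1/(8n)$, so the process stops. The union of the final families of all components has the required property.
\end{proof}

\section{Capacitated $k$-Center with Arbitrary Two-Sided Bounds and Outliers}\label{sec:alg}

\begin{theorem}[main theorem]\label{thm:main}
There is a deterministic polynomial time $O(\log n)$-approximation algorithm for \LS.
\end{theorem}

The process in the proof of Theorem~\ref{thm:laminar} must find a vector that passes the family and is not realizable. We do not know how to do this efficiently in general. However, it is enough to examine the vectors returned by a dynamic program.

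\subsection{Dynamic Programming}

\begin{lemma}\label{lm:dp}
Given an induced instance and a laminar family $T$ on $\calF$, we can find in polynomial time an admissible load vector that passes $T$, together with its options, or decide that none exists.
\end{lemma}

\begin{proof}
Let $T^+$ consist of $T$, the set $\calF$ and all singletons. It is laminar, so it has $O(n)$ members. For each $X\in T^+$ we compute a table indexed by the total load, openings and outliers in $X$. An entry stores a cheapest choice of options on $X$ that has these totals and passes all members of $T$ contained in $X$. Each total is an integer in $[0,n^2]$, so the tables have polynomial size.

For a singleton, we list its options. For a larger $X$, we combine the tables of its children one at a time, adding totals and costs and keeping a cheapest choice for each index. In both cases, if $X\in T$, we then delete the entries whose load does not pass $X$. Finally, we search the table of $\calF$ for an entry with $k$ openings, at most $|\calC|-p$ outliers and cost at most $B$.
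\end{proof}

\subsection{The Algorithm}

\begin{algorithm}[htbp]
\caption{Solve-or-Improve}\label{alg:main}
\textbf{Input:} an induced instance with graph $G$\;
Construct the initial \LCT\ of each connected component of $G$\;
\While{true}{
 \While{some doubling decreases the potential of some \LCT\ by at least $\ln(1+\frac1{4n})$}{apply this doubling\;}
 Apply Lemma~\ref{lm:dp} to the union of the laminar families of all components\;
 \lIf{no vector is found}{report that no admissible vector is $1$-realizable and stop}
 Let $\ell$ be the vector found\;
 \lIf{$\ell$ is $270D$-realizable}{output $\ell$ with its options and stop}
 Pick a component on which $\ell$ is not $270D$-realizable, and improve its \LCT\ by Lemma~\ref{lm:improve}\;
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that Algorithm~\ref{alg:main} meets the requirement of Lemma~\ref{lm:reduce} with $\rho=270D=O(\log n)$. A vector that is output is admissible and $270D$-realizable. A negative report is correct, because a $1$-realizable vector passes every family. A vector is $270D$-realizable exactly when its restriction to each component is, and all trees are stable after the inner loop. So the last line can always be executed when it is reached.

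Initially, there are at most $n^2$ links in all components together, and the potentials sum to at most $2Dn^2$. Each doubling and each use of Lemma~\ref{lm:improve} decreases this sum by at least $1/(8n)$. Hence there are at most $16Dn^3$ such steps, and every weight has $O(Dn^3)$ bits. A doubling keeps the links, so testing it amounts to comparing the rational number $\prod_{e\in H}\exp(\len(e))$ before and after. This can be done exactly in polynomial time. Realizability is tested by bipartite matching. Thus the algorithm runs in polynomial time.
\end{proof}

By the remarks after Definition~\ref{def:problem}, we obtain the following corollary.

\begin{corollary}\label{cor:cases}
The \twosided-\textsc{Supplier} and \twosided-\textsc{Center} problems have polynomial time $O(\log n)$-approximation algorithms. This holds for hard or soft capacities, with or without the constraint $k$, and with or without a budget on opening costs.
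\end{corollary}

The options are used only in Lemma~\ref{lm:dp}. By adding coordinates to its tables, we can impose a constant number of further counting constraints. For example, we can prescribe the number of centers in each of a constant number of groups of facilities.

\subsection{Graph Label Selection}\label{sec:gls}

In graph label selection \cite{GB}, we are given a graph $(V,E)$ with edge weights $z_e$ and an integer $k<|V|$. As in \cite{JMP}, the weights lie in $[1,\mathrm{poly}(|V|)]$. Let $\partial X$ be the set of edges leaving $X\subseteq V$. The goal is to choose $L\subseteq V$ with $|L|\le k$ so as to maximize
\[
\Psi(L)=\min_{\emptyset\ne X\subseteq V\setminus L}\frac{z(\partial X)}{|X|}.
\]

\begin{theorem}
Graph label selection has a deterministic polynomial time $O(\log|V|)$-approximation.
\end{theorem}

\begin{proof}
Losing a factor $2$, we round the weights to integers. We may assume that the optimum is positive. It equals $a/q$ for positive integers $a\le z(E)$ and $q\le|V|$. We try all such pairs and return the best set found; $\Psi$ can be evaluated by minimum cut computations.

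Replace each edge by a path of $|V|$ unit edges, and take the shortest path metric truncated at $|V|$. Let $M=q\,z(E)$. At each vertex of $V$, place $M+a$ clients, a free facility of capacity $M$, and an uncapacitated facility of cost $1$. At each inner vertex of the path of $e$, place $qz_e$ clients and a free facility of capacity $qz_e$. The budget is $k$, all clients must be served, and the number of open facilities is unrestricted. This instance has polynomial size.

Suppose that $\Psi(L)\ge a/q$ and $|L|\le k$. By the max-flow min-cut theorem, there is an integral flow that sends $a$ units from each vertex of $V\setminus L$ to $L$ and carries at most $qz_e$ units on each edge $e$. Across each unit edge, move as many clients as the flow on it prescribes. Every vertex has enough clients of its own for this, so no client moves twice. Afterwards, each vertex outside $L$ holds exactly as many clients as its free facility can serve. Opening the facilities of cost $1$ at $L$ thus gives a solution of radius at most $1$.

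Corollary~\ref{cor:cases} therefore finds a solution of radius $\rho=O(\log|V|)$. We may assume that $1\le\rho<|V|$, as instances of constant size can be solved directly. Let $L'$ be the set of vertices whose facility of cost $1$ is open, so $|L'|\le k$. Take $X\subseteq V\setminus L'$. The clients located at $X$ or on paths with both ends in $X$ exceed the capacity available there by at least $a|X|$. Elsewhere, they can reach only the first $\rho$ inner vertices of the path of each $e\in\partial X$. Hence $a|X|\le\rho\,q\,z(\partial X)$, which means that $\Psi(L')\ge(a/q)/\rho$.
\end{proof}

\section{A Matching Lower Bound for Laminar Families}\label{sec:lower}

We finally show that the factor in Theorem~\ref{thm:laminar} is optimal up to a constant. We use the edge-isoperimetric inequality \cite{Har}: at least $s\log_2(2^m/s)$ edges leave any set of $s\ge1$ vertices of the cube $\{0,1\}^m$.

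\begin{theorem}
For infinitely many $n$, there is a connected bipartite graph on $n$ vertices and a number $\rho=\Omega(\log n)$ with the following property. Every laminar family on $\calF$ is passed by a load vector $\ell$ that satisfies $\ell(\calF)=|\calC|$ and is not $\rho$-realizable.
\end{theorem}

\begin{proof}
Let $m$ be a positive multiple of $8$. Replace each edge of the cube $\{0,1\}^m$ by a path with $2m$ edges. The cube vertices are facilities, and clients and facilities alternate along each path. Then $n=O(m^22^m)$, and we take $\rho=m/40$. Let $\ell^0_u$ be half the degree of $u$. Every client has degree $2$, so $\ell^0(X)=|I(X)|+|\Gamma(X)|/2$ for all $X$. Thus $\ell^0+b$ passes $X$ exactly when $|b(X)|\le|\Gamma(X)|/2$.

Given a laminar family, order the facilities so that each member is an interval. In this order, divide the cube vertices into consecutive blocks of size $2^{m/2}$. A uniformly random cube vertex $x$ has entropy $m/2$ given its block. By subadditivity, some coordinate $x_i$ has entropy at least $1/2$ given the block. In each block, form as many disjoint pairs as possible of a vertex with $x_i=1$ and a vertex with $x_i=0$. The binary entropy function is concave, increasing on $[0,1/2]$, and less than $1/2$ at $1/10$. So there are at least $2^m/10$ pairs in total. In each pair, set $b=m/8$ on the vertex with $x_i=1$ and $b=-m/8$ on the other vertex. Set $b=0$ elsewhere. Then $\ell=\ell^0+b$ is a load vector with $\ell(\calF)=|\calC|$.

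Let $X$ be an interval, and let $s$ be the smaller of the numbers of cube vertices inside and outside $X$. The vector $b$ sums to zero on each block, and $X$ cuts at most two blocks. Hence $|b(X)|\le\frac m4\min\{s,2^{m/2}\}$. If $s\ge1$, then each cube edge with exactly one end in $X$ has a client of $\Gamma(X)$ on its path, so
\[
|\Gamma(X)|\ge s\log_2(2^m/s)\ge\tfrac m2\min\{s,2^{m/2}\}.
\]
The last inequality is clear for $s\le2^{m/2}$. For $2^{m/2}\le s\le2^{m-1}$, it follows by concavity from its validity at both endpoints. Therefore $\ell$ passes the family.

Now let $W$ be the set of facilities on the paths whose two ends both have $x_i=1$, including those ends. Then $\ell(W)>|I(W)|+m2^m/80$. A client within distance $\rho$ of $W$ is either in $I(W)$ or among the first $\rho$ clients on one of the $2^{m-1}$ paths leaving $W$. There are at most $|I(W)|+m2^m/80$ such clients, so $\ell$ is not $\rho$-realizable.
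\end{proof}

\begin{thebibliography}{99}\small

\bibitem{APF} G.~Aggarwal, R.~Panigrahy, T.~Feder, D.~Thomas, K.~Kenthapadi, S.~Khuller and A.~Zhu. Achieving anonymity via clustering. \emph{ACM Trans. Algorithms}, 6(3), 2010.

\bibitem{AS} S.~Ahmadian and C.~Swamy. Approximation algorithms for clustering problems with lower bounds and outliers. \emph{ICALP}, 2016.

\bibitem{An15} H.-C.~An, A.~Bhaskara, C.~Chekuri, S.~Gupta, V.~Madan and O.~Svensson. Centrality of trees for capacitated $k$-center. \emph{Math. Program.}, 154, 2015.

\bibitem{ABS} H.-C.~An, A.~Bhaskara and O.~Svensson. Centrality of trees for capacitated $k$-center. arXiv:1304.2983, 2013.

\bibitem{AGG} K.~Andreev, C.~Garrod, D.~Golovin, B.~Maggs and A.~Meyerson. Simultaneous source location. \emph{ACM Trans. Algorithms}, 6(1), 2009.

\bibitem{Awe} B.~Awerbuch. Complexity of network synchronization. \emph{J. ACM}, 32(4), 1985.

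\bibitem{BKP} J.~Bar-Ilan, G.~Kortsarz and D.~Peleg. How to allocate network centers. \emph{J. Algorithms}, 15(3), 1993.

\bibitem{CFLP} R.~Carr, L.~Fleischer, V.~Leung and C.~Phillips. Strengthening integrality gaps for capacitated network design and covering problems. \emph{SODA}, 2000.

\bibitem{CKK} D.~Chakrabarty, R.~Krishnaswamy and A.~Kumar. The heterogeneous capacitated $k$-center problem. \emph{IPCO}, 2017.

\bibitem{CHK} M.~Cygan, M.~Hajiaghayi and S.~Khuller. LP rounding for $k$-centers with non-uniform hard capacities. \emph{FOCS}, 2012.

\bibitem{CK} M.~Cygan and T.~Kociumaka. Constant factor approximation for capacitated $k$-center with outliers. \emph{STACS}, 2014.

\bibitem{Das} S.~Dasgupta. A cost function for similarity-based hierarchical clustering. \emph{STOC}, 2016.

\bibitem{DHHL} H.~Ding, L.~Hu, L.~Huang and J.~Li. Capacitated center problems with two-sided bounds and outliers. \emph{WADS}, 2017. arXiv:1702.07435.

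\bibitem{FRT} J.~Fakcharoenphol, S.~Rao and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. Syst. Sci.}, 69(3), 2004.

\bibitem{Gon} T.~Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoret. Comput. Sci.}, 38, 1985.

\bibitem{GB} A.~Guillory and J.~Bilmes. Label selection on graphs. \emph{NIPS}, 2009.

\bibitem{GGD} N.~Gupta, S.~Grover and R.~Dabas. Constant factor approximations for lower and upper bounded clusterings. arXiv:2203.14058, 2022.

\bibitem{Har} L.~H.~Harper. Optimal assignments of numbers to vertices. \emph{J. SIAM}, 12(1), 1964.

\bibitem{HS85} D.~Hochbaum and D.~Shmoys. A best possible heuristic for the $k$-center problem. \emph{Math. Oper. Res.}, 10(2), 1985.

\bibitem{HS86} D.~Hochbaum and D.~Shmoys. A unified approach to approximation algorithms for bottleneck problems. \emph{J. ACM}, 33(3), 1986.

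\bibitem{JMP} J.~John, S.~Meierhans and M.~Probst Gutenberg. An approximation algorithm for graph label selection. \emph{ICML}, 2026. arXiv:2605.18623.

\bibitem{KS} S.~Khuller and Y.~Sussmann. The capacitated $k$-center problem. \emph{SIAM J. Discrete Math.}, 13(3), 2000.

\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM}, 46(6), 1999.

\bibitem{LP} A.~Li and Y.~Pan. Structural information and dynamical complexity of networks. \emph{IEEE Trans. Inform. Theory}, 62(6), 2016.

\bibitem{Rac} H.~R\"acke. Minimizing congestion in general networks. \emph{FOCS}, 2002.

\bibitem{RSS} H.~R\"acke, R.~Schwartz and R.~Stotz. Trees for vertex cuts, hypergraph cuts and minimum hypergraph bisection. \emph{SPAA}, 2018.

\bibitem{RSh} H.~R\"acke and C.~Shah. Improved guarantees for tree cut sparsifiers. \emph{ESA}, 2014.

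\bibitem{RS18} C.~R\"osner and M.~Schmidt. Privacy preserving clustering with constraints. \emph{ICALP}, 2018.

\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lm:reduce}}\label{app}

\begin{proof}
The optimal radius is either $0$ or a distance between a client and a facility. We run the given algorithm on the induced instance for each such value $r$.

Suppose that it returns an admissible $\rho$-realizable vector. We compute a realizing map by bipartite matching. We open the original facilities whose chosen option has an opening, and we declare the clients mapped to dummy facilities to be outliers. By admissibility, this is a feasible solution of \LS. Dummy facilities have degree $1$, so a shortest path from a client $v$ to an original facility $u$ avoids them. The triangle inequality then gives $\dist(u,v)\le r\,\dist_G(u,v)$. Hence the solution has radius at most $\rho r$. We output the best solution found over all $r$.

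Let $r$ be the optimal radius. Take an optimal solution and send each outlier to its own dummy facility. The resulting load vector is admissible and $1$-realizable. So the given algorithm must return a vector for this $r$, and our output has radius at most $\rho$ times the optimum. If no vector is returned for any $r$, the instance is infeasible.
\end{proof}

\end{document}
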